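\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{Non-synchronizing Primitive Groups\\ with Bounded Point Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group is synchronizing if, together with any non-invertible map,
it generates a constant. The classification of these groups has lacked a
general method for almost simple groups with small point stabilizers. We give
one for linear groups.

We prove that, in large characteristic, every primitive group with socle
$\PSL(2,q)$ acting on the cosets of $A_4$, $S_4$ or $A_5$ is non-synchronizing.
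So is every primitive action of $\PSL(d,q)$, for fixed $d$, whose point
stabilizer has bounded order dividing $(q^d-1)/\gcd(d,q-1)$.

Both results come from an analogue of Baranyai's theorem for a single orbit of
$\PSL(d,q)$ on $k$-sets: the orbit splits into partitions of the underlying set
whenever $k$ divides the size of that set. The proof combines finite
differences with absorption. We close with some open problems.
\end{abstract}

\section{Introduction}

A finite automaton is synchronizing when some word sends all its states to one
state, and the \v Cern\'y conjecture predicts how short such a word can be. In
the extremal examples one letter permutes the states. This led to the following
notions. A permutation group $G$ on a finite set $\Omega$ \emph{synchronizes} a
map $f:\Omega\to\Omega$ if the semigroup $\langle G,f\rangle$ contains a
constant, and $G$ is \emph{synchronizing} if it synchronizes every map that is
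not a permutation. Synchronizing groups are primitive, but the converse fails
\cite{neumann}.

Ara\'ujo and Cameron \cite{ac} proved that primitive groups synchronize the
non-uniform maps of very small or very large rank. Their conjecture that the
rank is irrelevant was disproved in \cite{abcrs}. The goal that they set for
the subject is to classify the synchronizing groups, and this paper is a
contribution to that goal.

A synchronizing group is affine, diagonal or almost simple \cite{acs}. Diagonal
groups are studied in \cite{bglr,bccsz}, and Soicher \cite{soicher} has settled
all degrees up to $624$. The almost simple groups fall into two classes. The
\emph{large} ones are symmetric, alternating and classical groups acting on
subsets, partitions or subspaces; for these, synchronization becomes a question
about designs or finite geometries. All the others are \emph{small}. They have
many invariant graphs and no evident geometry, and Cameron's recent survey
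\cite[Section 8]{survey} sets them aside for want of general methods.

We treat the most extreme small groups, those whose point stabilizer has
bounded order. For socle $\PSL(2,q)$, apart from subfield subgroups, such a
stabilizer meets the socle in $A_4$, $S_4$ or $A_5$. Our first result decides
all but finitely many of these cases.

\begin{theorem}\label{one}
There is a constant $p_0$ with the following property. Let $q$ be a power of a
prime $p\ge p_0$, and let $G$ be a primitive group with socle $\PSL(2,q)$ whose
point stabilizer meets the socle in $A_4$, $S_4$ or $A_5$. Then $G$ is not
synchronizing.
\end{theorem}

The second result applies in every dimension, and uses nothing about the
stabilizer except its order.

\begin{theorem}\label{two}
For all $d\ge2$ and $h$ there is a constant $p_0$ with the following property.
Let $q$ be a power of a prime $p\ge p_0$, and let $G=\PSL(d,q)$ act primitively
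with point stabilizer $H$. If $|H|\le h$ and $|H|$ divides
$(q^d-1)/\gcd(d,q-1)$, then $G$ is not synchronizing.
\end{theorem}

The divisibility condition is automatic for $d=2$, and holds for any $d$ if
$q\equiv1\pmod{d|H|}$. For example, the theorem applies, for a set of primes of
positive density, to $\PSL(3,p)$ on the cosets of $\PSL(2,7)$ or $A_6$, and to
$\PSL(4,p)$ on the cosets of $\mathrm{PSU}(4,2)$; see \cite{bhr} for these
maximal subgroups.

The model for our argument is the action of $S_n$ on $k$-sets, which is
non-synchronizing when $k$ divides $n$ because the $k$-sets can be split into
partitions \cite{baranyai}. We prove the corresponding statement for one orbit
of a linear group.

Let $V=\F_q^d$, and let $\Lambda$ be a subgroup of index $m$ in $\F_q^*$ that
contains the $d$-th roots of unity. Let $X$ be the set of $\Lambda$-orbits on
the non-zero vectors, so that $|X|=m(q^d-1)/(q-1)$ and $\PSL(d,q)$ acts
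transitively on $X$. For $m=1$ this is the projective space. Two elements of
$X$ are \emph{distant} if they span different subspaces. A
\emph{$1$-factorization} of a family of subsets of $X$ is a partition of the
family into classes, each of which is a partition of $X$.

\begin{theorem}\label{three}
For all $d\ge2$ and $h$ there is a constant $p_0$ with the following property.
Let $q$ be a power of a prime $p\ge p_0$ and let $m\le h$. Let $\Delta$ be a
set of $k$ pairwise distant elements of $X$, where $2\le k\le h$, whose
stabilizer in $\PSL(d,q)$ has order at most $h$. If $k$ divides $|X|$, then the
orbit of $\Delta$ under $\PSL(d,q)$ has a $1$-factorization.
\end{theorem}

The orbit contains fewer than $q^{d^2}$ sets, however large $k$ is, so it is
far too sparse for the usual existence theorems for designs. We do borrow from
their proofs. Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi
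\cite{rrs}, and we use Montgomery's form of it \cite{montgomery}. Solving a
problem first with signed edges, and then removing the overlaps by local
substitutions, is Keevash's strategy \cite{keevash}. Absorption has been carried
out in algebraic settings by M\"uyesser and Pokrovskiy \cite{mp} and by Keevash,
Sah and Sawhney \cite{kss}. Building a design from translates of base blocks,
with control of power residues, goes back to Wilson \cite{wilson}, and
Lemma~\ref{signed} is an integral relative of the discrete Pompeiu problem
\cite{klv}.

Our results do not complete the classification for bounded stabilizers. We do
not treat the other Lie types, subfield subgroups, or the case where the
divisibility condition of Theorem~\ref{two} fails, and we have not computed
$p_0$.

Section~\ref{prelim} relates $1$-factorizations to synchronization and collects
some estimates. Section~\ref{moving} constructs the local configurations that
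drive the proof. Theorem~\ref{three} is proved in Section~\ref{main}, and
Theorems~\ref{one} and~\ref{two} in Section~\ref{groups}. The last section lists
open problems.

\section{Hypergraphs and synchronization}\label{prelim}

The link with synchronization is a case of the graph criterion used in
\cite{ac}. Maps act on the right.

\begin{lemma}\label{link}
Let $G$ act transitively on $X$, and let $\Omega$ be a $G$-orbit of proper
subsets of $X$, two of which intersect. If $\Omega$ has a $1$-factorization,
then $G$ is not synchronizing on $\Omega$.
\end{lemma}
\begin{proof}
Fix $x\in X$. Let $f$ send each member of $\Omega$ to the member of its class
that contains $x$. This is not a permutation. Two distinct intersecting members
lie in different classes, so their images under $f$ are again distinct and
intersecting. Elements of $G$ have the same property, and hence
$\langle G,f\rangle$ contains no constant.
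\end{proof}

From here to the end of Section~\ref{main} we assume the hypotheses of
Theorem~\ref{three}, and write $S=\PSL(d,q)$. Constants in $O(\cdot)$ depend only
on $d$ and $h$, and $p$ is sufficiently large. The elements of $X$ are
\emph{vertices} and the images of $\Delta$ are \emph{edges}. A \emph{matching}
is a set of disjoint edges. Every vertex lies in the same number $r$ of edges.

\subsection{Charts}

For a non-zero linear form $\phi$ on $V$, the \emph{chart} $A_\phi$ is the
affine space $\{v:\phi(v)=1\}$. We regard it as a set of pairwise distant
vertices; it contains $v\Lambda$ exactly when $\phi(v)\in\Lambda$. The group $S$
permutes the charts transitively.

Put $\Lambda_0=\{\nu^d:\nu\in\Lambda\}$, a subgroup of index at most $dh$ in
$\F_q^*$. \emph{Every affine map of a chart with determinant in $\Lambda_0$ is
induced by an element of $S$.} Indeed, such a map extends to a linear map $g$ of
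$V$ with $\det g=\nu^{-d}$ for some $\nu\in\Lambda$, and $\nu g\in\SL(d,q)$ acts
on $X$ as $g$ does.

\begin{lemma}\label{weil}
Let $j=O(1)$.
\begin{enumerate}
\item[(a)] For any $c_1,\ldots,c_j\in\F_q$ there is $\lambda$ with
$\lambda+c_i\in\Lambda_0$ for all $i$.
\item[(b)] Let $v_1,\ldots,v_j$ be pairwise independent vectors. The proportion
of forms $\phi$ for which each $\phi(v_i)$ lies in a prescribed coset of
$\Lambda$ is $m^{-j}+O(q^{-1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Weil's bound \cite[Theorem 5.41]{ln} gives
$|\sum_\lambda\prod_i\chi_i(\lambda+c_i)|\le j\sqrt q$ for distinct $c_i$ and
multiplicative characters $\chi_i$ that are not all trivial. So, for a subgroup
of bounded index $m'$, there are $q/(m')^j+O(\sqrt q)$ values of $\lambda$ that
put each $\lambda+c_i$ in a prescribed coset. This gives (a). For (b), fix a
form $\psi$ that vanishes at no $v_i$. The numbers $\phi(v_i)/\psi(v_i)$ are
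distinct for all but a proportion $O(1/q)$ of the forms $\phi$, and we apply the
same count on the lines $\phi+\lambda\psi$.
\end{proof}

In particular, some chart contains an edge, and hence every chart does.

\subsection{Tiles}

Fix a non-zero form $\phi_0$. Let $E\le S$ be the group of maps
$v\mapsto v+\phi_0(v)u$ with $u\in\ker\phi_0$, and put $Q=|E|=q^{d-1}$. We write
the action of $E$ additively. It fixes each vertex of the set $X_\infty$ on
which $\phi_0$ vanishes. The other vertices are \emph{affine}. They fall into
$m$ \emph{sheets}, according to the coset of $\Lambda$ containing $\phi_0(v)$,
and $E$ is regular on each sheet. Note that $|X|\le2mQ$ and
$|X_\infty|=O(Q/q)$.

Since $p>h$, the group $E$ acts freely on edges. We call its orbits
\emph{tiles}. The edges through a vertex of $X_\infty$ make up exactly
$t=r/Q$ tiles, and the total number of tiles is $t|X|/k=O(r)$. A tile has at
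most $k$ edges through any affine vertex.

\begin{lemma}\label{random}
Let $x_0,y_0,z_0$ be pairwise distant vertices, let $x$ be a vertex, and choose
$g\in S$ uniformly subject to $x_0g=x$. For any vertices $y$ and $z$,
\begin{enumerate}
\item[(a)] $\Pr(y_0g=y)\le1/Q$;
\item[(b)] $\Pr(z_0g=z\mid y_0g=y)=O(1/q)$.
\end{enumerate}
If $x$ is affine, $T$ is a tile and $e,e'$ are distinct edges, then also
\begin{enumerate}
\item[(c)] $\Pr(eg\in T)=O(1/r)$ and $\Pr(eg\in T\mid y_0g=y)=O(1/q)$;
\item[(d)] $eg$ and $e'g$ lie in the same tile with probability $O(1/q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a form that vanishes on $x_0$ but not on $y_0$. The corresponding
conjugate of $E$ fixes $x_0$ and moves $y_0$ to $Q$ different vertices.

(b) Take a basis whose first two vectors represent $x_0$ and $y_0$, such that
$z_0$ has a non-zero first coordinate and another non-zero coordinate. The
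matrices $\mathrm{diag}(\mu,\mu^{-1},1,\ldots,1)$ with $\mu\in\Lambda$ fix $x_0$
and $y_0$, and move $z_0$ to at least $|\Lambda|/2$ different vertices.

(c) At most $hQ$ elements $g\in S$ satisfy $eg\in T$. This set is closed under
right multiplication by $E$, so at most $h$ of its members satisfy $x_0g=x$.
The stabilizer of $x_0$ has order at least $r/k$, and by the proof of (b) the
stabilizer of $x_0$ and $y_0$ has order at least $|\Lambda|/2$.

(d) If $e'g=egu$ with $u\in E$, then $gug^{-1}$ is one of the at most $h$
elements taking $e$ to $e'$. It is a non-trivial elation with axis
$(\ker\phi_0)g^{-1}$. For $g$ uniform in $S$ this hyperplane is uniform, so the
event has probability at most $h/q$. The event is invariant under right
multiplication by $E$. So conditioning on $x_0g=x$ is the same as conditioning
on $x_0g$ lying in the sheet of $x$, which has probability at least $1/(2m)$.
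\end{proof}

By (a), two vertices lie in $O(r/Q)=O(t)$ common edges, and $S$ has at most $2m$
orbits on ordered pairs of distant vertices.

\section{Moving a single vertex}\label{moving}

The aim of this section is to find two matchings of bounded size that use the
same tiles and cover the same vertices, except that one covers $x$ where the
other covers $y$. We get there in three steps.

\subsection{Signed edges}

In the free abelian group on $X$, write $[x]$ for the generator corresponding to
a vertex or a vector $x$, and $[e]=\sum_{x\in e}[x]$ for an edge $e$. Write
$\alpha\equiv\beta$ if $\alpha-\beta$ is a sum of $O(1)$ terms $\pm[e]$.

\begin{lemma}\label{signed}
If $x$ and $y$ are distant, then $[x]\equiv[y]$.
\end{lemma}
\begin{proof}
Let $v,w$ be independent vectors and put $f(j)=[v+jw]$ for $j\in\Z$. We first
show that
\begin{equation}\label{diff}
\sum_{i=0}^{k-1}(-1)^i\binom{k-1}{i}f(j+i)\equiv0 .
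\end{equation}
The line $v+\F_qw$ lies in a chart. Choose affine coordinates
$(\xi,\eta)\in\F_q\times\F_q^{d-2}$ on this chart so that $v+\xi w$ is the point
$(\xi,0)$. The chart contains an edge. After applying an affine map of
determinant $1$, we may take this edge to be $\{(s_i,\eta_i):1\le i\le k\}$ with
the $s_i$ distinct and $\eta_1=0$. Then
\[
e(\lambda,b)=\{(\lambda s_i+b,\eta_i):1\le i\le k\}
\]
is an edge for all $\lambda\in\Lambda_0$ and $b\in\F_q$. For
$I\subseteq\{2,\ldots,k\}$ put
\[
\lambda_I=\lambda+\sum_{i\in I}\frac1{s_1-s_i},\qquad
b_I=j-\lambda s_1-\sum_{i\in I}\frac{s_i}{s_1-s_i},
\]
where $\lambda$ is chosen by Lemma~\ref{weil}(a) so that every $\lambda_I$ lies
in $\Lambda_0$. For $i\ge2$, the $i$-th vertex of $e(\lambda_I,b_I)$ does not
depend on whether $i\in I$. The first vertex is $(j+|I|,0)$. So
$\sum_I(-1)^{|I|}[e(\lambda_I,b_I)]$ is the left side of \eqref{diff}.

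Put $\ell=k-2$ and $\theta=2^m$; the image of $\theta$ in $\F_q$ lies in
$\Lambda$. Put $f'(j)=[\theta^{2\ell}w+jv]$. By \eqref{diff} and Newton's
interpolation formula there are elements $\alpha_i,\beta_i$, with
$\alpha_0=[v]$, such that
\[
f(j)\equiv\sum_{i=0}^{\ell}\binom ji\alpha_i,\qquad
f'(j)\equiv\sum_{i=0}^{\ell}\binom ji\beta_i\qquad(0\le j=O(1)).
\]
Since $\theta\in\Lambda$, we have $f(\theta^a)=f'(\theta^{2\ell-a})$ for
$0\le a\le2\ell$. Hence
\[
(\alpha_0-\beta_0)+\sum_{i=1}^{\ell}\binom{\theta^a}{i}\alpha_i
-\sum_{i=1}^{\ell}\binom{\theta^{2\ell-a}}{i}\beta_i\equiv0
\qquad(0\le a\le2\ell).
\]
This is a square system with integer coefficients depending only on $k$ and
$m$. Over $\mathbb{Q}$, its columns span the same space as the vectors
$(\theta^{ia})_a$ with $-\ell\le i\le\ell$, which are independent by
Vandermonde's determinant. So there is a positive integer $R=R(k,m)$ with
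$R\alpha_i\equiv0$ for $1\le i\le\ell$.

Let $N=R\,\ell!$. Then $R$ divides $\binom Ni=\frac Ni\binom{N-1}{i-1}$ for
$1\le i\le\ell$, and therefore $[v+Nw]\equiv[v]$. As $p>N$, we can choose $v$
and $w$ so that $v$ represents $x$ and $v+Nw$ represents $y$.
\end{proof}

\subsection{Switches}

The edges in Lemma~\ref{signed} may overlap. The next lemma lets us pull them
apart.

\begin{lemma}\label{grid}
Let $e,e'$ be edges with exactly one common vertex, such that the vertices of
$e\cup e'$ are pairwise distant. Let $F$ be a set of $O(1)$ vertices. Then there
is a $k\times k$ array of pairwise distant vertices whose rows and columns are
edges, with first row $e$ and first column $e'$, and whose other entries are
distant from all the vertices in $F$.
\end{lemma}
\begin{proof}
Represent $e$ by vectors $a_1,\ldots,a_k$ and $e'$ by $b_1,\ldots,b_k$, with
$a_1=b_1$. Consider the rational functions of $\phi$ given by
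\[
w_{ij}=\frac{b_i}{\phi(b_i)}+\frac{a_j}{\phi(a_j)}-\frac{a_1}{\phi(a_1)}.
\]
By Lemma~\ref{weil}(b), a proportion of the forms $\phi$ bounded away from $0$
have $e\cup e'\subseteq A_\phi$. For these, all $w_{ij}$ lie in $A_\phi$, the
rows are translates of $e$, and the columns are translates of $e'$.

The functions $c/\phi(c)$, for the $2k-1$ vectors $c$ involved, have their poles
on different hyperplanes. So $w_{ij}-w_{i'j'}$ is not identically zero when
$(i,j)\ne(i',j')$. Also, if $i,j\ge2$ and $y\ne0$, then $y\wedge w_{ij}$ has a
pole, since $y$ is not proportional to both $a_j$ and $b_i$. These functions
have bounded degree, so each vanishes for a proportion $O(1/q)$ of the forms.
Choose $\phi$ outside the zeros of all of them, with $y$ ranging over
representatives of $F$.
\end{proof}

A \emph{switch} with \emph{ends} $x,y$ is a pair of matchings $(M,M')$ with no
common edge, which cover $I\cup\{x\}$ and $I\cup\{y\}$ respectively, where
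$x,y\notin I$ and the vertices of $I\cup\{x,y\}$ are pairwise distant. We call
$I$ the \emph{interior}.

\begin{lemma}\label{switch}
Any two distant vertices are the ends of a switch with $O(1)$ edges.
\end{lemma}
\begin{proof}
Write $[x]-[y]$ as a sum of $O(1)$ terms $\pm[e]$, and call the vertices that
appear \emph{old}. Whenever we introduce new vertices below, we choose them
distant from all earlier ones.

First treat each term $\pm[e]$ in turn. By Lemma~\ref{random}(a) there is an
edge $e'$ consisting of one vertex of $e$ and $k-1$ new vertices. Take an array
as in Lemma~\ref{grid}, and replace $[e]$ by the sum of all the columns minus
the sum of the rows other than the first. Afterwards every edge contains at most
one old vertex, and every new vertex lies in exactly one positive and one
negative edge.

Now pair off the positive and negative edges through each old vertex. Only one
positive edge through $x$ and one negative edge through $y$ remain unpaired. For
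each pair $(e^+,e^-)$, take an array with first row $e^+$ and first column
$e^-$. Replace $[e^+]-[e^-]$ by the sum of the columns other than the first,
minus the sum of the rows other than the first. This removes the common old
vertex from the two terms. Every other vertex of $e^+$ passes to one positive
edge, every other vertex of $e^-$ passes to one negative edge, and each new
vertex lies in one edge of each sign.

At the end the only old vertices left are $x$ and $y$. The positive edges form a
matching, and so do the negative edges. Deleting any common edges leaves a
switch.
\end{proof}

\subsection{Exchangers}

Let $x,y$ be distinct vertices of one sheet. An \emph{exchanger} with ends $x,y$
is a pair of matchings $(M,M')$ of affine vertices, covering $I\cup\{x\}$ and
$I\cup\{y\}$ respectively, where $x,y\notin I$, such that $M$ and $M'$ each
consist of one edge from every tile in the same set of tiles. We say that the
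exchanger \emph{uses} these tiles, and again call $I$ the interior.

\begin{lemma}\label{exch}
For all distinct $x,y$ in one sheet there is a random exchanger with ends $x,y$
and $O(1)$ edges, such that
\begin{enumerate}
\item[(a)] any given vertex is in the interior with probability $O(1/Q)$;
\item[(b)] any given tile is used with probability $O(1/r)$;
\item[(c)] for $u\in E$, the distribution for $(x+u,y+u)$ is the translate of
the distribution for $(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a model switch for each $S$-orbit on ordered pairs of distant vertices. A
\emph{random switch} with given ends is the image of the appropriate model under
a uniformly chosen element of $S$ taking its ends to the given ones.

Choose $z$ uniformly in the sheet of $x$. Put $u=(z-x)/k\in E$ and $x_i=x+iu$,
so that $x_0=x$ and $x_k=z$. Independently, let $e=\{s_1,\ldots,s_k\}$ be the
image of $\Delta$ under a uniform element of $S$. Given these choices, take
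independent random switches $(M_i,M_i')$ with ends $s_i,x_{i-1}$ and interiors
$I_i$, for $1\le i\le k$. Consider
\[
\{e\}\cup\bigcup_i\bigl(M_i'\cup(M_i+u)\bigr)
\qquad\text{and}\qquad
\{e+u\}\cup\bigcup_i\bigl(M_i\cup(M_i'+u)\bigr).
\]
These two families use the same tiles. The first covers $J\cup\{x\}$ and the
second covers $J\cup\{z\}$, where
\[
J=e\cup(e+u)\cup\{x_1,\ldots,x_{k-1}\}\cup\bigcup_i\bigl(I_i\cup(I_i+u)\bigr).
\]
Make the same construction, independently given $z$, for the pair $(z,y)$, with
a set $J'$ in place of $J$. The union of the two first families and the union of
the two second families form an exchanger with ends $x,y$ and interior
$J\cup\{z\}\cup J'$, unless the construction \emph{fails}. This means that some
$s_i$ is not distant from $x_{i-1}$, or the vertices listed are not all affine
and distinct, or the edge $e$ and the edges of the switches, in the two halves
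together, do not all lie in different tiles.

We show that failure has probability $O(1/q)$. The vertices $x+i(z-x)/k$ and
$z+j(y-z)/k$, for $0\le i\le k$ and $1\le j\le k$, are distinct for all but
$O(1)$ choices of $z$. Apart from $x$ and $y$, each is uniform on the sheet. Now
fix a good $z$.

Each $s_i$ is uniform on $X$. So, given the orbit of the pair $(s_i,x_{i-1})$,
the element defining the $i$-th switch is uniform subject to the image of one
end being $x_{i-1}$, and Lemma~\ref{random} applies to it. By parts (a) and (c)
of that lemma, each remaining listed vertex takes any given value with
probability $O(1/Q)$, and each edge lies in any given tile with probability
$O(1/r)$. So, with probability $1-O(1/q)$, these vertices are affine and avoid
those already fixed, and the two halves share no further vertex and no tile.

Within one half, an affine vertex differs from its translate by $u$. A
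coincidence between $s_i$ and $s_j+u$, for $i\ne j$, has probability $O(1/Q)$ by
Lemma~\ref{random}(a). Any other coincidence of vertices involves $v$ or $v+u$
for some $v\in I_i$, and a second vertex that is determined either by another
vertex of $I_i$, or by $e$ and the other switches. In both cases
Lemma~\ref{random}(b) bounds its probability by $O(1/q)$. Two edges of one
switch share a tile with probability $O(1/q)$, by Lemma~\ref{random}(d). Given
$e$ and the other switches, an edge of the $i$-th switch lies in one of their
tiles with probability $O(1/q)$, by Lemma~\ref{random}(c).

Finally, condition on the construction not failing. This at most doubles
probabilities, so (a) and (b) hold. The construction commutes with $E$, which
gives (c).
\end{proof}

\section{Proof of Theorem \ref{three}}\label{main}

It is enough to give every tile a \emph{label} $c\in\{1,\ldots,t\}$, and to find
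for each $c$ a matching that covers $X$ and consists of one edge from each tile
labelled $c$. The translates of these matchings by $E$ then form a
$1$-factorization.

Besides the standard concentration inequalities, we use two known results.

\begin{theorem}[Kahn \cite{kahn}]\label{kahnthm}
For all $K$ and $\eta>0$ there is $\zeta>0$ with the following property. Suppose
that the edges of a $K$-uniform hypergraph have non-negative weights, with total
weight at most $1$ through each vertex and at most $\zeta$ through each pair of
vertices. Then there is a matching whose size is at least $1-\eta$ times the sum
of all the weights.
\end{theorem}

\begin{theorem}[Montgomery {\cite[Lemma 10.7]{montgomery}}]\label{template}
For all large $w$ there is a bipartite graph of maximum degree at most $100$,
with parts $W$ and $Y_0\cup Z_0$, where $|W|=3w$ and $|Y_0|=|Z_0|=2w$, such that
for each $w$-subset $Z'$ of $Z_0$ there is a perfect matching between $W$ and
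$Y_0\cup Z'$.
\end{theorem}

Choose positive constants $\rho$, $\beta$ and $\delta$ in this order, each
sufficiently small in terms of $d$, $h$ and its predecessors. The constants in
$O(\cdot)$ do not depend on them, and $o(\cdot)$ refers to $q\to\infty$. Put
$w=\lfloor\rho Q\rfloor$ and $b=\lfloor\beta Q\rfloor$.

A tile is \emph{special} if its edges meet $X_\infty$, and \emph{ordinary}
otherwise. There are at most $t|X_\infty|=O(r/q)$ special tiles. The
\emph{profile} of a set of vertices is the vector in $\Z^m$ that counts its
members in each sheet. The profile of a tile is that of any of its edges, and
the profile of a set of tiles is the sum of their profiles. With
$\mathbf1=(1,\ldots,1)$, the set of all tiles has profile $tQ\mathbf1$.

\subsection{The reservoir and the spare tiles}

There is a set $Z$ with exactly $w+b$ vertices in each sheet, and none in
$X_\infty$, such that
\begin{enumerate}
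\item[(R1)] each ordinary tile has at least $\rho^kQ/2$ edges inside $Z$;
\item[(R2)] each affine vertex $x$ lies in at least $\rho^{k-1}r/2$ edges $e$
with $e\setminus\{x\}\subseteq Z$.
\end{enumerate}
To see this, select each affine vertex independently with probability $\rho$.
One vertex affects the two counts by at most $k$ and $O(t)$ respectively. By
McDiarmid's inequality, each condition fails with probability exponentially
small in $Q$, and there are only polynomially many conditions. Each sheet
receives $\rho Q+o(Q)$ vertices, and we add arbitrary ones to reach $w+b$. Fix
also a set $Y$ of affine vertices, disjoint from $Z$, with $2w$ in each sheet.

Next declare each ordinary tile \emph{spare}, independently with probability
$\beta$, and give each spare tile a uniformly random label. With high
probability, for every $c$,
\begin{enumerate}
\item[(R3)] the spare tiles labelled $c$ have profile $b\mathbf1+o(Q)$;
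\item[(R4)] for each affine vertex $x$ and each set $B$ of at most $\delta Q$
vertices, at least $\delta Q$ spare tiles labelled $c$ contain an edge $e\ni x$
with $e\setminus\{x\}\subseteq Z\setminus B$.
\end{enumerate}
Property (R3) follows from Chernoff's bound. For (R4), fix $x$ and $B$. At most
$O(\delta Qt)=O(\delta r)$ of the edges in (R2) meet $B$ outside $x$. The others
lie in at least $\rho^{k-1}r/(4k)$ tiles, so the expected number of these tiles
that are spare with label $c$ is at least $\beta\rho^{k-1}Q/(4k)$. Chernoff's
bound beats the $\exp(O(\delta\log(1/\delta))Q)$ choices of $B$ when $\delta$ is
small. Fix a choice satisfying (R3) and (R4).

\subsection{The special tiles}

A vertex of $X_\infty$ lies in exactly $t$ tiles. By Lemma~\ref{random}(a), only
$O(t/q)$ of them contain a second vertex of $X_\infty$. So we can label greedily
the tiles with two or more vertices in $X_\infty$, in such a way that tiles
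sharing one of these vertices get different labels. At each vertex of
$X_\infty$, give the unused labels bijectively to the remaining tiles through
it.

For each $c$, the $O(Q/q)$ special tiles labelled $c$ now partition $X_\infty$.
Choose an edge from each, avoiding $Y\cup Z$ and the affine vertices of the
edges already chosen. This is possible because an affine vertex excludes at most
$k$ of the $Q$ edges of a tile. We obtain a matching $L_c$ that covers
$X_\infty$.

\subsection{The absorbers}

We now construct, for each $c$, a set $A_c$ of $O(\rho Q)$ affine vertices
outside $Y$, $Z$ and $L_c$, and give the label $c$ to $O(\rho Q)$ further
\emph{absorbing} tiles, so that the following holds.
\begin{enumerate}
\item[(A)] If $Z'\subseteq Z$ has profile $w\mathbf1$, then $A_c\cup Y\cup Z'$
is covered exactly by a matching consisting of one edge from each absorbing tile
labelled $c$.
\end{enumerate}

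For each sheet take the graph of Theorem~\ref{template}. Delete $w-b$ vertices
of $Z_0$, identify the rest with the part of $Z$ in the sheet, and identify
$Y_0$ with the part of $Y$ in the sheet. Consider a vertex of $W$, with
neighbours $a_1,\ldots,a_j$. It suffices to build for it a set $I$ of $O(1)$
unused vertices and a set of $O(1)$ unlabelled tiles such that, for each $i$,
one edge from each of these tiles gives a matching covering exactly
$I\cup\{a_i\}$. We then let $A_c$ be the union of the sets $I$.

Throughout the construction, $O(\rho Q)$ vertices are unavailable for the label
$c$, and $O(\rho r)$ tiles have been labelled. Put $u_i=a_i-a_1$. Choose an edge
$e\ni a_1$ in an unlabelled tile such that the vertices $s+u_i$, for
$s\in e\setminus\{a_1\}$ and $1\le i\le j$, are available, affine and distinct.
By Lemma~\ref{random}(a)--(c), a random edge through $a_1$ fails with
probability $O(\rho)$. Then, for each such $s$ and each $i<j$, choose an
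exchanger with ends $s+u_i$ and $s+u_{i+1}$, whose interior is available and
whose tiles are unlabelled. By Lemma~\ref{exch}, a random exchanger fails with
probability $O(\rho)$. Each choice makes its vertices unavailable and labels its
tiles.

Let $I$ consist of the vertices $s+u_i$ and the interiors of the exchangers. To
cover $I\cup\{a_i\}$, take the edge $e+u_i$. For $i'<i$ let the $i'$-th
exchanger for $s$ cover $s+u_{i'}$, and for $i'\ge i$ let it cover $s+u_{i'+1}$.
This proves (A).

\subsection{A fractional solution}

Call the tiles that are still unlabelled the \emph{main} tiles. Let $X_c$ be the
set of vertices outside $L_c$, $A_c$, $Y$ and $Z$. Define
\[
D_c=\mathrm{profile}(X_c)+b\mathbf1
-\mathrm{profile}(\text{spare tiles labelled }c).
\]
By (A), the special and absorbing tiles labelled $c$ have total profile
$Q\mathbf1-\mathrm{profile}(X_c)-b\mathbf1$. Hence $\sum_cD_c$ is the profile of
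the set of main tiles. Because $k$ divides $|X|$, the coordinate sum of each
$D_c$ is divisible by $k$. By (R3),
\begin{equation}\label{demand}
D_c=\mathrm{profile}(X_c)+o(Q)=Q\mathbf1+O(\rho Q).
\end{equation}

For $1\le\sigma\le m$, let $P_\sigma$ be the profile obtained from $k-1$
vertices in the first sheet and one more in sheet $\sigma$. These vectors form a
basis of the lattice of integer vectors with coordinate sum divisible by $k$. By
Lemma~\ref{weil}(b), a proportion $m^{-k}+o(1)$ or more of the tiles have
profile $P_\sigma$. So, as $\rho$ is small, the number of main tiles with
profile $P_\sigma$ is at least a constant times $r$, the constant depending only
on $d$ and $h$. We can therefore choose numbers
\[
\pi_c(T)=(1+O(\rho))/t
\]
for the main tiles $T$, with $\sum_c\pi_c(T)=1$ and
$\sum_T\pi_c(T)\,\mathrm{profile}(T)=D_c$. To do so, start from $1/t$ and adjust
the values on the tiles with the profiles $P_\sigma$, using \eqref{demand}.

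Call an edge \emph{$c$-admissible} if it lies inside $X_c$ and belongs to a main
tile.

\begin{lemma}\label{frac}
For each $c$ there are positive weights $\omega_c(e)=O(1/r)$ on the
$c$-admissible edges, with total weight $\pi_c(T)$ on each main tile $T$ and
total weight $1+o(1)$ through each vertex of $X_c$.
\end{lemma}
\begin{proof}
Each main tile has $(1-O(\rho))Q$ admissible edges. Share $\pi_c(T)$ equally
among them, so that each has weight $(1+O(\rho))/r$. A vertex $x\in X_c$ lies in
$(1-O(\rho))r$ admissible edges, since it shares $O(t)$ edges with any other
vertex and only $O(\rho r)$ tiles are not main. So the weight through $x$ is
$1+\varepsilon(x)$, with $\varepsilon(x)=O(\rho)$. By \eqref{demand}, the mean of
$\varepsilon$ over the part of $X_c$ in any sheet is $o(1)$.

Let $X'$ be the part of $X_c$ in one sheet. For distinct $x,y\in X'$, take the
random exchanger $(M,M')$ of Lemma~\ref{exch}, conditioned on all its edges
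being admissible. This event has probability $1-O(\rho)$. Add
\[
\frac{\varepsilon(x)}{|X'|}\bigl(\Pr(e\in M')-\Pr(e\in M)\bigr)
\]
to the weight of each edge $e$. This keeps the total on every tile, and
transfers weight $\varepsilon(x)/|X'|$ from $x$ to $y$. After doing this for all
ordered pairs in all sheets, the weight through each vertex is $1$ plus the mean
of $\varepsilon$ over its part, which is $1+o(1)$.

It remains to bound the change at an edge $e$. For the unconditioned
exchangers, Lemma~\ref{exch}(c) shows that $\sum_{x,y}\Pr(e\in M)$, summed over
all pairs in a common sheet, is the same for the $Q$ edges of a tile. By
Lemma~\ref{exch}(b) it is therefore $O(Q^2\cdot r^{-1}\cdot Q^{-1})=O(Q/r)$. The
same holds for $M'$. So the weight of $e$ changes by $O(\rho/r)$, and remains
positive.
\end{proof}

\subsection{Completing the matchings}

Give each main tile $T$ the label $c$ with probability $\pi_c(T)$,
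independently. For each $c$, form a $(k+1)$-uniform hypergraph whose vertices
are the elements of $X_c$ and the main tiles labelled $c$. For each
$c$-admissible edge $e$ in such a tile $T$, include the edge $e\cup\{T\}$ with
weight $\omega_c(e)/\pi_c(T)=O(1/Q)$.

The weight through a tile is exactly $1$, and the weight through a tile and a
vertex is $O(1/Q)$. The weight through one vertex of $X_c$, or through two, is a
sum of independent terms of size $O(1/Q)$, with mean $1+o(1)$ or $O(1/Q)$
respectively. By Bernstein's inequality and a union bound, with high probability
all these sums are within $Q^{-1/4}$ of their means. Likewise, for every $c$,
the main tiles labelled $c$ have profile $D_c+o(Q)$, and the number of them with
each profile $P_\sigma$ is at least a constant times $Q$. Fix such a labelling.

After scaling the weights by $1-o(1)$, Theorem~\ref{kahnthm} gives a matching
$N_c$ inside $X_c$ that takes one edge from each of all but $o(Q)$ of the main
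tiles labelled $c$. By \eqref{demand}, it covers all but $o(Q)$ vertices of
$X_c$.

The difference between $D_c$ and the profile of the main tiles labelled $c$ is
an integer combination of the $P_\sigma$, with coefficients $o(Q)$. For each
$\sigma$ these coefficients sum to zero over $c$. So we can relabel tiles with
the profiles $P_\sigma$, each label gaining or losing $o(Q)$ tiles, until every
difference is zero. Remove from $N_c$ the edges whose tiles have lost the label
$c$. The spare and main tiles labelled $c$ now have total profile exactly
\begin{equation}\label{exact}
\mathrm{profile}(X_c)+b\mathbf1 .
\end{equation}

Fix $c$. Cover the $o(Q)$ uncovered vertices of $X_c$ one at a time. For each,
take an edge from an unused spare tile labelled $c$, whose other vertices are
unused vertices of $Z$. Property (R4) allows this. There remain $O(\beta Q)$
spare and main tiles labelled $c$. From each in turn, choose an edge consisting
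of unused vertices of $Z$. At any stage $O(\beta Q)$ vertices of $Z$ have been
used, and each excludes at most $k$ edges of the tile. So (R1) allows this,
since $\beta$ is small compared with $\rho^k$.

We have now taken one edge from every spare and main tile labelled $c$. These
edges cover $X_c$ and part of $Z$. By \eqref{exact}, that part has profile
$b\mathbf1$, so the rest $Z'$ of $Z$ has profile $w\mathbf1$. Add $L_c$ and the
matching given by (A). The result covers $X$ and consists of one edge from each
tile labelled $c$. This proves Theorem~\ref{three}.\qed

\section{Proofs of Theorems \ref{one} and \ref{two}}\label{groups}

Let $G$ be a primitive group with socle $S=\PSL(d,q)$ and point stabilizer $H$
of bounded order, with $p$ large. Suppose that the action of $S$ on $X$ extends
to $G$, for some bounded $m$. Suppose also that $H$ has an orbit $\Delta$ of
pairwise distant vertices, with $|\Delta|\ge2$ dividing $|X|$.

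Since $H$ is maximal, it is the full stabilizer of $\Delta$. So the given action
of $G$ is its action on the orbit of $\Delta$. Since $G=HS$, this orbit is also
the $S$-orbit of $\Delta$. By Theorem~\ref{three} and Lemma~\ref{link}, $G$ is
not synchronizing. It remains to find $m$ and $\Delta$ in each case.

\subsection{Proof of Theorem \ref{two}}

Put $a=(q-1)/\gcd(d,q-1)$ and $m=\gcd(|H|,a)$. As $m$ divides $a$, the subgroup
$\Lambda$ of index $m$ contains the $d$-th roots of unity. By hypothesis $|H|$
divides $a(q^d-1)/(q-1)$, and so it divides $m(q^d-1)/(q-1)=|X|$.

A non-scalar matrix has at most $d$ eigenspaces, and so fixes a proportion at
most $d/q$ of the projective points. For $q>dh$, some point therefore has
trivial stabilizer in $H$. Take $\Delta$ to be the $H$-orbit of a vertex lying
over this point. It consists of $|H|$ pairwise distant vertices.\qed

\subsection{Proof of Theorem \ref{one}}

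For $p>5$, the list of maximal subgroups \cite[Tables 8.1 and 8.2]{bhr} leaves
three possibilities.

\paragraph{Case 1: $G=\PSL(2,q)$.}
Here $|H|$ divides $q(q^2-1)/2$ and is prime to $p$, so Theorem~\ref{two}
applies.

\paragraph{Case 2: $G=\mathrm{P\Sigma L}(2,p^2)$ and $H=S_5$.}
The field automorphism preserves every subgroup $\Lambda$, so $G$ acts on $X$.
Also $120$ divides $(p^4-1)/2$, and a non-identity element of $G$ fixes at most
$p+1$ of the $p^2+1$ projective points. So the proof of Theorem~\ref{two}
applies unchanged.

\paragraph{Case 3: $G=\PGL(2,p)$ and $H=S_4$, with $p\equiv\pm3\pmod8$.}
Take $m=\gcd(3,p-1)$, and let a matrix $g$ act by $v\mapsto(\det g)\,vg$.
A scalar $\lambda$ then acts as $\lambda^3\in\Lambda$, so this extends the
action of $S$ on $X$ to $G$. Note that $3$ divides $|X|=m(p+1)$.

If $p\equiv5\pmod8$, let $C\le H$ be cyclic of order $4$. If $p\equiv3\pmod8$,
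let $C$ be generated by a transposition, which lies outside $S$ because
$H\cap S=A_4$. In both cases $C$ fixes a projective point. The stabilizer of
this point in $H$ is cyclic, and hence equals $C$. The group $C$ acts on the $m$
vertices over the point through a homomorphism to $\F_p^*/\Lambda$, and so fixes
them. The $H$-orbit of one of them therefore consists of $6$ pairwise distant
vertices if $p\equiv5\pmod8$, and of $12$ if $p\equiv3\pmod8$. In both cases
this number divides $|X|$.\qed

\section{Problems}

Our results suggest that a bounded stabilizer is almost always incompatible with
synchronization.

\begin{prob}
Is it true that, for each $h$, there are only finitely many synchronizing groups
of non-prime degree whose point stabilizer has order at most $h$?
\end{prob}

The following steps would lead towards an answer.

\begin{prob}
\begin{enumerate}
\item Remove the divisibility condition from Theorem~\ref{two}. One could
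replace $X$ by a bounded cover of the set of complete flags, whose size can be
made divisible by $|H|$ when $p$ does not divide $|H|$.
\item Prove analogues of Lemmas~\ref{signed} and~\ref{grid} for the other groups
of Lie type, where the group of translations of a chart need not be abelian.
\item Decide the case of subfield subgroups. There $p$ divides $|H|$, and the
proof of Lemma~\ref{signed} breaks down.
\end{enumerate}
\end{prob}

Our constructions are not explicit, and they say nothing about small primes.

\begin{prob}
Determine all the primes for which the groups in Theorem~\ref{one} are
synchronizing. How fast may $|H|$ grow with $q$ in Theorem~\ref{two}?
\end{prob}

The maps obtained from Lemma~\ref{link} are uniform, so the question studied in
\cite{ac} remains open for these groups.

\begin{prob}
Do the groups in Theorems~\ref{one} and~\ref{two} synchronize every non-uniform
map?
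\end{prob}

\begin{thebibliography}{99}

\bibitem{abcrs}
J. Ara\'ujo, W. Bentz, P. J. Cameron, G. Royle and A. Schaefer, Primitive
groups, graph endomorphisms and synchronization, \textit{Proc. London Math.
Soc.} \textbf{113} (2016), 829--867.

\bibitem{ac}
J. Ara\'ujo and P. J. Cameron, Primitive groups synchronize non-uniform maps of
extreme ranks, \textit{J. Combin. Theory Ser. B} \textbf{106} (2014), 98--114.

\bibitem{acs}
J. Ara\'ujo, P. J. Cameron and B. Steinberg, Between primitive and
$2$-transitive: synchronization and its friends, \textit{EMS Surv. Math. Sci.}
\textbf{4} (2017), 101--184.

\bibitem{bglr}
J. Bamberg, M. Giudici, J. Lansdown and G. F. Royle, Synchronising primitive
groups of diagonal type exist, \textit{Bull. London Math. Soc.} \textbf{54}
(2022), 1131--1144.

\bibitem{baranyai}
Zs. Baranyai, On the factorization of the complete uniform hypergraph, in
\textit{Infinite and Finite Sets}, Vol.~I, North-Holland, 1975, 91--108.

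\bibitem{bccsz}
J. N. Bray, Q. Cai, P. J. Cameron, P. Spiga and H. Zhang, The Hall--Paige
conjecture, and synchronization for affine and diagonal groups,
\textit{J. Algebra} \textbf{545} (2020), 27--42.

\bibitem{bhr}
J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \textit{The Maximal Subgroups of
the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem{survey}
P. J. Cameron, Synchronizing groups and weakly perfect graphs: a survey,
arXiv:2609.12811.

\bibitem{kahn}
J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger
theorem, \textit{Random Structures Algorithms} \textbf{8} (1996), 149--157.

\bibitem{keevash}
P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{kss}
P. Keevash, A. Sah and M. Sawhney, The existence of subspace designs,
arXiv:2212.00870.

\bibitem{klv}
G. Kiss, M. Laczkovich and Cs. Vincze, The discrete Pompeiu problem on the
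plane, \textit{Monatsh. Math.} \textbf{186} (2018), 299--314.

\bibitem{ln}
R. Lidl and H. Niederreiter, \textit{Finite Fields}, 2nd ed., Cambridge
University Press, 1997.

\bibitem{montgomery}
R. Montgomery, Spanning trees in random graphs, \textit{Adv. Math.}
\textbf{356} (2019), 106793.

\bibitem{mp}
A. M\"uyesser and A. Pokrovskiy, A random Hall--Paige conjecture,
arXiv:2204.09666.

\bibitem{neumann}
P. M. Neumann, Primitive permutation groups and their section-regular
partitions, \textit{Michigan Math. J.} \textbf{58} (2009), 309--322.

\bibitem{rrs}
V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for
$3$-uniform hypergraphs, \textit{Combin. Probab. Comput.} \textbf{15} (2006),
229--251.

\bibitem{soicher}
L. H. Soicher, The non-synchronizing primitive groups of degree up to $624$,
arXiv:2412.10903.

\bibitem{wilson}
R. M. Wilson, Cyclotomy and difference families in elementary abelian groups,
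\textit{J. Number Theory} \textbf{4} (1972), 17--47.

\end{thebibliography}
\end{document}
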